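\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Arbitrary powers of terms of Lucas sequences]{On exponential Diophantine equations in arbitrary powers of terms of Lucas sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_0=0$, $U_1=1$ and $U_{n+2}=rU_{n+1}+U_n$. We study all linear relations of a given length among products of powers of the $U_n$, with $r$, the indices and the exponents unknown. We show that for every algebraic $r$ of large height such a relation is a polynomial identity, and that for positive integers $r$ the exponents in a reduced relation are bounded independently of $r$. In particular, $U_a^x+U_b^y=U_c^z$ has only finitely many solutions with distinct summands outside three classical families. The main step is the formula $h(F(t))\sim \deg F\cdot h(t)$ as $h(t)\to\infty$, uniformly over all rational functions $F$ built with a bounded number of additions, subject to a necessary condition on constants.
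\end{abstract}

\maketitle

\section{Introduction}

For a parameter $r$, define ${\bf U}:=(U_n)_{n\ge0}$ by $U_0=0$, $U_1=1$ and $U_{n+2}=rU_{n+1}+U_n$. Each $U_n$ is a polynomial in $r$, and the values $r=1,2$ give the Fibonacci and the Pell numbers. The identity $U_n^2+U_{n+1}^2=U_{2n+1}$ has led many authors to ask which other relations hold among powers of terms of ${\bf U}$. The equation
\begin{equation}\label{eq:DL}
U_n^x+U_{n+1}^x=U_m
\end{equation}
was solved by Luca and Oyono \cite{LO} for $r=1$, by Rihane et al.\ \cite{RFLT} for $r=2$, and by Ddamulira and Luca \cite{DL} for all integers $r\ge3$. For $r=1$, Hirata-Kohno and Luca \cite{HL} allowed a power $U_m^y$ on the right, and G\'omez et al.\ \cite{GGL} solved $U_{n+1}^x-U_{n-1}^x=U_m^y$. In these equations one summand on the left outweighs the other, which produces a small linear form in logarithms. With independent indices and exponents, three or more terms can have the same size, and no such form is available.

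In this paper, we consider the general equation
\begin{equation}\label{eq:main}
c_1M_1+\cdots+c_kM_k=0,\qquad M_j:=U_{n_1}^{x_{1j}}\cdots U_{n_k}^{x_{kj}}.
\end{equation}
Here $k\ge2$ and $c_0\ge2$ are given, the $c_j$ are integers with $|c_j|\le c_0$, and the unknowns are $r$, the indices $n_i\ge1$ and the exponents $x_{ij}\ge0$. We write $h$ for the absolute logarithmic height.

\begin{theorem}\label{thm:lucas}
There are constants $C_1=C_1(k)$ and $C_2=C_2(k,c_0)$ with the following properties.
\begin{itemize}
\item[(i)] If Eq.~\eqref{eq:main} holds for an algebraic number $r$ with $h(r)\ge C_1\log c_0$, then it holds identically in $r$.
\item[(ii)] If Eq.~\eqref{eq:main} holds for an integer $r\ge1$ and no nonempty proper subsum vanishes, then every quotient $M_j/M_1$ equals $U_{n_1}^{y_1}\cdots U_{n_k}^{y_k}$ for some integers $|y_i|\le C_2$.
\end{itemize}
\end{theorem}

If the $n_i$ are distinct and exceed $12$, then (ii) says that $|x_{ij}-x_{i1}|\le C_2$. For three terms we obtain the following result of Fermat--Catalan type, in which the exponent $1$ is allowed.

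\begin{theorem}\label{thm:FC}
Let $A=U_a^x$, $B=U_b^y$ and $C=U_c^z$, with positive integers $r,a,b,c,x,y,z$. Suppose that $A+B=C$ and $A<B$. Apart from finitely many quadruples $(r,A,B,C)$, either $(A,B,C)=(U_n^2,U_{n+1}^2,U_{2n+1})$ for some $n$, or $r=1$ and $(A,B,C)$ is of the form $(U_n,U_{n+1},U_{n+2})$ or $(U_{n-1}^2,U_{2n},U_{n+1}^2)$.
\end{theorem}

Both theorems come from a statement about rational functions. A \emph{$(k,H)$-sum} over a group $\Gamma\subset\Qb(T)^\times$ is a linear combination of at most $k$ elements of $\Gamma$, with algebraic coefficients of height at most $H$. Consider nonzero rational functions $f_0=T,f_1,\ldots,f_k$, let $\Gamma_i$ be the multiplicative group generated by $f_0,\ldots,f_i$, and assume that
\begin{itemize}
\item[(a)] $f_i$ is a $(k,H)$-sum over $\Gamma_{i-1}$ for $1\le i\le k$;
\item[(b)] the only constants in $\Gamma_k$ are roots of unity.
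\end{itemize}
Let $\mathcal F(k,H)$ be the set of all quotients of two $(k,H)$-sums over such a group $\Gamma_k$. Only the additions are counted, and all degrees and exponents are arbitrary. Condition (b) holds whenever the $f_i$ have leading coefficient $1$. Our main result is the following.

\begin{theorem}\label{thm:height}
For $k\ge1$ and $\varepsilon>0$ there is a constant $C_3=C_3(k,\varepsilon)$ with the following property. Let $H\ge0$, let $F\in\mathcal F(k,H)$ be nonconstant, and let $t\in\Qb$ satisfy $h(t)\ge C_3(1+H)$. Then $t$ is neither a zero nor a pole of $F$, and
$$
\bigl|h(F(t))-\deg F\cdot h(t)\bigr|\le\varepsilon\deg F\cdot h(t).
$$
\end{theorem}

The example $T-2^n$ shows that (b) cannot be dropped. The closest earlier result is due to Amoroso, Masser and Zannier \cite{AMZ}, who built on \cite{Beu} and \cite{BMZ}. They bound the height of the zeros of sums of monomials in \emph{fixed} functions on a curve, under a condition like (b). Their bound depends on these functions, so it does not apply to Eq.~\eqref{eq:DL} when $n$ varies. In \cite[Section 3.1]{AMZ} they remark that a uniform lower bound for $h(F(t))$ would give significant cases of their theorem at once, and that no such bound holds for all $F$. Theorem \ref{thm:height} provides one for the whole class $\mathcal F(k,H)$, with the correct main term. It controls common divisors as well as zeros. For instance, it gives
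$$
\gcd\bigl(t^m-1,(t+1)^n-1\bigr)\le t^{2+\varepsilon\max\{m,n\}}
$$
for all $m,n\ge1$ and all integers $t\ge t_0(\varepsilon)$. For fixed $t$ and large exponents, compare \cite{BCZ}.

The idea of the proof is as follows. The intermediate values in the computation of $F(t)$ form a point which lies on a variety of some dimension $d$ and satisfies $d-1$ multiplicative relations. We show that $d$ relations are impossible, and that $d-1$ relations determine all the heights involved up to a common factor. Thus $h(F(t))/h(t)$ hardly depends on $t$, and it must be close to its limit $\deg F$.

The auxiliary construction follows the method of Vojta \cite{Voj}, Faltings \cite{Fal} and R\'emond \cite{Rem}, and Ax's theorem \cite{Ax} enters as in the work of Habegger \cite{Hab}. The separation of a sequence of points into height scales, and the passage from Ax's theorem to a product of subgroups, appear in the proof of the abelian Zilber--Pink conjecture in \cite{OAI}. The sequence theorem of that paper is the closest relative of Lemma \ref{lem:kernel}(ii). The main new step here is the exact proportionality of heights in Lemmas \ref{lem:kernel}(i) and \ref{lem:rigid}.

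Proofs of the full Zilber--Pink conjecture and of Vojta's conjecture in bounded degree have just been announced (see the introductions of \cite{DO} and \cite{Blow}). The former contains Lemma \ref{lem:numberfield}, and the latter should give another route to our statements about integers $r$. We use neither. Theorems \ref{thm:lucas}(i) and \ref{thm:height} are of a different kind, since they concern intersections of the expected dimension and points of arbitrary degree. Our proofs are by contradiction and give no numerical values for the constants. In particular, they do not list the sporadic solutions, such as $3+5^3=2^7$ for $r=1$.

\section{Preliminary Results}

\subsection{The Lucas sequence}
Putting $r=T-T^{-1}$, we have the Binet formula
\begin{equation}\label{eq:binet}
U_n=\frac{T^n-(-T)^{-n}}{T+T^{-1}}.
\end{equation}
It gives
\begin{equation}\label{eq:catalan}
U_m^2-(-1)^{m-n}U_n^2=U_{m+n}U_{m-n}.
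\end{equation}
For an integer $r\ge1$, we take $T=\alpha:=(r+\sqrt\Delta)/2$ with $\Delta:=r^2+4$. Then $\alpha>1$ is a unit and $\alpha+\alpha^{-1}=\sqrt\Delta$. By Carmichael's theorem \cite{Car}, each $U_n$ with $n>12$ has a \emph{primitive} prime factor, that is, one dividing no $U_m$ with $1\le m<n$.

\subsection{Logarithmic height}
Sums $\sum_v$ run over the places of a number field containing the numbers involved, with the usual normalized weights. The height of a nonzero vector $(\xi_i)$ is $\sum_v\log\max_i|\xi_i|_v$. The height of a polynomial is that of its vector of coefficients, and $h(t):=h(1,t)$. For a given nonconstant $F\in\Qb(T)$ we have
\begin{equation}\label{eq:machine}
h(F(t))=\deg F\cdot h(t)+O_F(1).
\end{equation}
For $p\in(\Qb^\times)^N$ and $a\in\Q^N$, the monomial $p^a$ is defined up to a root of unity, and $a\mapsto h(p^a)$ is a seminorm. We write $|a|$ for the sum of the absolute values of the coordinates of $a$, and $e_1,\ldots,e_N$ for the coordinate vectors.

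\subsection{Siegel's lemma and the product theorem}
The following form of Siegel's lemma is a consequence of Zhang's theorem on successive minima. It is \cite[Lemme 4.7]{DP} combined with Hadamard's inequality.

\begin{lemma}\label{lem:siegel}
A subspace of $\Qb^u$ of dimension $e\ge1$, defined by linear equations of height at most $\Theta$, contains a nonzero vector of height at most $(u/e)(\Theta+\log u)+\log u+1$.
\end{lemma}

We also need Faltings' product theorem \cite{Fal}, in the version of Evertse \cite[Theorems 1, 2 and their Corollary]{Eve}.

\begin{theorem}\label{thm:product}
Given positive integers $d_1,\ldots,d_s$ and $\varepsilon>0$, there is a constant $c$ with the following property. Let $\delta_1,\ldots,\delta_s$ be positive integers with $\delta_j\ge c\,\delta_{j+1}$ for $j<s$. Let $\Phi\ne0$ be a polynomial over $\Qb$ in groups $z_j$ of $d_j$ variables, of degree at most $\delta_j$ in $z_j$. Suppose that the Taylor coefficients of $\Phi$ at an algebraic point $(\xi_1,\ldots,\xi_s)$ vanish for all multi-indices $\kappa=(\kappa_1,\ldots,\kappa_s)$ with $\sum_j|\kappa_j|/\delta_j\le\varepsilon$. Then some $\xi_j$ is a zero of a nonzero polynomial of degree at most $c$ and height at most $c(\delta_1+h(\Phi))/\delta_j$.
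\end{theorem}

In \cite{Eve} the conclusion is that $\xi_j$ lies on a proper subvariety satisfying such bounds, and its Chow form supplies the polynomial. For $s=1$, add a dummy first variable and give it a value of very large height.

Finally, we record the simplest case of Eisenstein's theorem.

\begin{lemma}\label{lem:eis}
Let $Y=\sum_{\kappa\ne0}y_\kappa Z^\kappa$ be a power series in several variables over $\Qb$. Suppose that $Y=\sum\gamma_{\kappa,i}Z^\kappa Y^i$, where $(\kappa,i)$ runs over a finite set $\mathcal E$ containing neither $(0,0)$ nor $(0,1)$. Then
$$
|y_\kappa|_v\le\Bigl(c_v\max_{\mathcal E}\{1,|\gamma_{\mu,i}|_v^2\}\Bigr)^{|\kappa|},
$$
where $c_v=1$ at finite places and $c_v$ depends only on $\mathcal E$ at infinite places.
\end{lemma}

\begin{proof}
By induction, $y_\kappa$ is a polynomial of degree at most $2|\kappa|-1$ in the $\gamma_{\mu,i}$, with nonnegative integer coefficients. The sum of these coefficients is the value of $y_\kappa$ when all $\gamma_{\mu,i}$ equal $1$. In that case $Y$ converges near the origin, by the implicit function theorem.
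\end{proof}

\subsection{Degrees of monomial maps}\label{sub:mono}
For $1\le j\le s$, let $W_j\subset\Gm^{N_j}$ be an irreducible variety of dimension $d_j\ge1$ over an algebraically closed field of characteristic zero. Put $W:=\prod W_j$, $N:=\sum N_j$ and $d:=\sum d_j$. Let $X_1,\ldots,X_N$ be the coordinate functions on $W$, and let $\omega$ be the linear map with $\omega(e_l)=dX_l/X_l$. A vector $b$ of length $N$ splits into blocks $b^{(j)}$ of length $N_j$, which we also regard as vectors of length $N$. For $\mm=(m_1,\ldots,m_s)$ with positive entries, put
$$
\mm b:=(m_1b^{(1)},\ldots,m_sb^{(s)}),\qquad \mm^{\bf d}:=m_1^{d_1}\cdots m_s^{d_s}.
$$
For $b_1,\ldots,b_d\in\Z^N$, let $\DD(b_1,\ldots,b_d)$ be the degree of the map $(X^{b_1},\ldots,X^{b_d})\colon W\to\Gm^d$, taken to be $0$ if the map is not dominant. We also write $\DD(B)$, where $B$ is the matrix with columns $b_i$.

\begin{lemma}\label{lem:degree}
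The function $\DD$ extends to a continuous symmetric function on $(\R^N)^d$ which is positively homogeneous of degree one in each argument. Moreover:
\begin{itemize}
\item[(i)] $\DD(\mm b_1,\ldots,\mm b_d)=\mm^{\bf d}\DD(b_1,\ldots,b_d)$;
\item[(ii)] if $\DD(B)>0$, there is a set $I$ of $d$ rows such that the corresponding minor of $B$ is nonzero and the $X_l$ with $l\in I$ are algebraically independent on $W$;
\item[(iii)] over $\CC$, if $\omega(b_1)\wedge\cdots\wedge\omega(b_d)\ne0$, then $\DD(B)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose smooth projective models $\widetilde W_j$ of $W_j$ on which the zeros and poles of the coordinates lie in a simple normal crossings divisor. A \emph{corner} of $\prod\widetilde W_j$ is a point $P$ lying on $d$ components of the resulting divisor. Let $\nu_P$ be the $d\times N$ matrix of the orders of the $X_l$ along these components. It is block diagonal. Let $\theta(\nu_PB)$ be the proportion of the unit sphere of $\R^d$ lying in the cone spanned by the rows of $\nu_PB$. We claim that, for integral $B$,
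\begin{equation}\label{eq:degree}
\DD(B)=\sum_P|\det\nu_PB|\,\theta(\nu_PB).
\end{equation}
This is a form of the multiplicity formula of Sturmfels and Tevelev \cite{ST}, and it can be checked as follows.

If $\det\nu_PB\ne0$, then distinct monomials in the $X^{b_i}$ have distinct vectors of orders at $P$, so the $X^{b_i}$ are algebraically independent. Thus both sides vanish if the map is not dominant. Otherwise, take a row vector $w\in\R^d$ with $\Q$-linearly independent coordinates, and the monomial valuation $X^{b_i}\mapsto w_i$ on the field generated by the $X^{b_i}$. Its residue field is algebraically closed of characteristic zero. Hence $\DD(B)$ is the sum of the ramification indices of its extensions to the function field of $W$.

Near the centre of such an extension, each $X_l$ is a unit times a monomial in the local equations of the divisor. As the $w_i$ are independent, the centre is a corner $P$, and the vector $w'$ of the values of the $d$ local equations is positive and satisfies $w=w'\nu_PB$. These equations are local parameters with independent values. So the extension is the monomial valuation attached to $(P,w')$, and its ramification index is $|\det\nu_PB|$. Conversely, every such pair $(P,w')$ gives an extension. Averaging over $w$ proves Eq.~\eqref{eq:degree}.

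The right side of Eq.~\eqref{eq:degree} is continuous for real $B$, and we use it to extend $\DD$. It satisfies (i), because $\mm$ multiplies the rows of $\nu_PB$ by positive numbers. Symmetry and homogeneity in each argument hold for integral data, hence for rational data by (i), hence in general. Part (ii) follows by applying the Cauchy--Binet formula to a nonzero $\det\nu_PB$.

For (iii) we argue as in \cite{Hab}. Choose a smooth point where the form does not vanish, and a branch of $\log X$ on a neighbourhood of it. By the inverse function theorem there is $\rho>0$ such that, for all $B'$ near $B$, the image of this neighbourhood under $(\log X)B'$ contains a polydisc of radius $\rho$. Let $B'$ be rational and let $q$ be a large multiple of its denominator. Under the exponential map, a polydisc of radius $q\rho$ covers some nonempty open set at least $(q\rho/4)^d$ times. So $\DD(B')=q^{-d}\DD(qB')\ge(\rho/4)^d$. Now let $B'\to B$.
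\end{proof}

Next, let the ground field be $\CC$. For a subspace $\Lambda\subset\R^N$, let $\rk\Lambda$ be the dimension of the $\CC(W)$-span of $\omega(\Lambda)$. Call a subspace \emph{split} if it is spanned by integer vectors each of which has only one nonzero block. The next lemma is a product version of Ax's theorem.

\begin{lemma}\label{lem:ax}
For every subspace $\Lambda\subset\R^N$ there is a split subspace $\Xi$ with $\rk\Xi\le\rk\Lambda$ and
$$
\dim\Lambda-\rk\Lambda\le\dim(\Lambda\cap\Xi)-\rk\Xi .
$$
\end{lemma}

\begin{proof}
Let $\mathcal K:=\CC(W)$, and let $E$ be the field of all $f\in\mathcal K$ such that $df$ lies in the span of $\omega(\Lambda)$. It is the common kernel of the $\CC$-derivations annihilating $\omega(\Lambda)$, and it is algebraically closed in $\mathcal K$. Put $\mathcal A:=\{a\in\Z^N:X^a\in E\}$. Let $\Xi'$ be the real span of $\mathcal A$, and let $\Xi$ be the span of those elements of $\mathcal A$ which have only one nonzero block. Write $\overline\omega$ for the image of $\omega$ in $\Omega_{\mathcal K/E}$.

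By \cite[Proposition 4]{Ros}, if $g_i\in E$ are $\Q$-linearly independent and $\sum g_i\,du_i/u_i=0$ in $\Omega_{\mathcal K/E}$, then all $u_i$ are algebraic over $E$. Hence
\begin{equation}\label{eq:ros}
b\in E^N\ \text{ and }\ \overline\omega(b)=0\quad\Longrightarrow\quad b\in\mathcal A\otimes E.
\end{equation}
Let $a_1,\ldots,a_e$ be a basis of $\Lambda$ modulo $\Lambda\cap\Xi'$. Suppose that the forms $\overline\omega(a_i)$ are dependent over $\mathcal K$, and take a shortest relation $\sum g_i\overline\omega(a_i)=0$ with some $g_i=1$. If a derivation $\partial$ annihilates $\omega(\Lambda)$, its Lie derivative kills the closed forms $\overline\omega(a_i)$. So $\sum(\partial g_i)\overline\omega(a_i)=0$, and by minimality all $\partial g_i$ vanish. Thus $g_i\in E$, and Eq.~\eqref{eq:ros} contradicts the choice of the $a_i$. Since $\omega(\Xi')$ lies in the span of $\omega(\Lambda)$ and $\overline\omega(\Xi')=0$, we get $\rk\Lambda\ge e+\rk\Xi'$. That is,
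$$
\dim\Lambda-\rk\Lambda\le\dim(\Lambda\cap\Xi')-\rk\Xi'.
$$

The kernel of $\omega$ on $\mathcal A\otimes\mathcal K$ is spanned by vectors $b\in\mathcal A\otimes E$, because $\Omega_{E/\CC}\otimes_E\mathcal K$ injects into $\Omega_{\mathcal K/\CC}$. As $W$ is a product, $\omega(b)=0$ implies $\omega(b^{(j)})=0$ for all $j$. By Eq.~\eqref{eq:ros}, each $b^{(j)}$ lies in $\mathcal A\otimes E$, so $b\in\Xi\otimes_\R E$. Therefore
$$
\rk\Xi'-\rk\Xi=\dim\Xi'-\dim\Xi\ge\dim(\Lambda\cap\Xi')-\dim(\Lambda\cap\Xi),
$$
and the lemma follows.
\end{proof}

\subsection{Sequences of algebraic numbers}
We shall argue with sequences of counterexamples. Fix a nonprincipal ultrafilter on the positive integers. We write ${}^*\Z$, ${}^*\Q$, ${}^*\Qb$ and so on for the ultrapowers, whose elements are sequences identified when almost all of their terms agree. Powers, heights and degrees are taken termwise, and the results above can be applied termwise. An object is \emph{fixed} if it is a constant sequence. A sequence with finitely many values is fixed. The symbols $\lim$, $O$, $o$, $\ll$, $\asymp$ and $\sim$ refer to the ultrafilter.

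The field ${}^*\Qb$ is algebraically closed. So is its subfield of elements of height $O(\eta)$, for any $\eta\ge1$, and so is its subfield of elements of height $o(S)$, for any $S\to\infty$. Algebraic dependence over these subfields has its ordinary meaning, so it refers to polynomials of fixed degree. We call $p\in({}^*\Qb^\times)^N$ \emph{free} over a subfield $K$ if $p^a\notin K$ for every fixed nonzero $a\in\Z^N$.

\section{Proof of Theorem \ref{thm:height}}

\subsection{Points with several height scales}
Let $p=(p^{(1)},\ldots,p^{(s)})\in({}^*\Qb^\times)^N$ have blocks of lengths $N_j\ge1$. We say that $p$ is \emph{layered}, with positive scales ${\bf S}=(S_1,\ldots,S_s)\in{}^*\Q^s$, if $S_1\to\infty$, $S_j=o(S_{j+1})$ for $j<s$, and
$$
h\bigl((p^{(j)})^a\bigr)\asymp S_j\quad\text{for all $j$ and all fixed nonzero }a\in\Z^{N_j}.
$$
Let $K_j$ be the field of elements of height $o(S_j)$, and let $W_j\subset\Gm^{N_j}$ be the smallest subvariety defined over $K_j$ which contains $p^{(j)}$. It is irreducible, and its dimension $d_j$ is positive. We use the notation of Subsection \ref{sub:mono} for $W=\prod W_j$.

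Each $W_j$, together with a model $\widetilde W_j$, is defined over a countable algebraically closed field $K_j^0\subset K_j$. We regard $W$ in two ways. Embedding each $K_j^0$ in $\CC$ makes $W$ a complex variety, which gives a meaning to $\rk$. Reading the defining equations termwise makes $W$ a sequence of irreducible varieties over $\Qb$ containing the terms of $p$. Indeed, the data spread out over a finitely generated $\Qb$-subalgebra of $K_j^0$. The terms of its generators give points of its spectrum, and almost all of them lie in any prescribed dense open set. The matrices $\nu_P$, and hence the function $\DD$, are the same in both readings.

Put ${\bf S}^{-1}:=(1/S_1,\ldots,1/S_s)$ and
$$
\|b\|:=\lim h\bigl(p^{{\bf S}^{-1}b}\bigr)\qquad(b\in\Q^N).
$$
This extends to a seminorm on $\R^N$ with $\|e_l\|>0$ for all $l$. We denote its kernel by $\Lambda$.

\subsection{An auxiliary function}
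For $b_1,\ldots,b_e\in\R^N$, put
$$
\VV(b_1,\ldots,b_e):=\sum_{i_1<\cdots<i_d}\DD(b_{i_1},\ldots,b_{i_d}).
$$

\begin{lemma}\label{lem:key}
Let $p$ be layered. If $\VV(b_0,b_1,\ldots,b_e)<2\VV(b_1,\ldots,b_e)$, then
$$
\|b_0\|\le\|b_1\|+\cdots+\|b_e\|.
$$
\end{lemma}

\begin{proof}
By continuity, we may append small vectors and perturb the given ones. So we assume that all $b_i$ are rational and nonzero, and that $b_1,\ldots,b_e$ include a positive multiple of each coordinate vector.

\smallskip
\emph{Step 1: counting dimensions.} Take a positive $D\in{}^*\Z$ such that the numbers $m_j:=D/S_j$ and the vectors $\mm b_i$ are integral. Note that $m_1=o(D)$ and $m_{j+1}=o(m_j)$. Write $\mm b_i=\ell_ia_i$ with $a_i$ primitive and $\ell_i\ge1$. Working termwise, let $R_1$ be the $\Qb$-space of functions on $W$ spanned by the monomials
$$
X^{t_1a_1+\cdots+t_ea_e},\qquad 0\le t_i\le\ell_i .
$$
Define $R_0$ in the same way, with $i=0$ included.

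The functions $X^{a_1},\ldots,X^{a_e}$ embed $W$ in $(\mathbb P^1)^e$, and $\dim R_1$ is the value at $(\ell_1,\ldots,\ell_e)$ of the multigraded Hilbert function of the closure of $W$. By Lemma \ref{lem:degree}, the leading form of the Hilbert polynomial takes the value
$$
\sum_{i_1<\cdots<i_d}\ell_{i_1}\cdots\ell_{i_d}\DD(a_{i_1},\ldots,a_{i_d})=\mm^{\bf d}\,\VV(b_1,\ldots,b_e).
$$
Replacing $D$ by a multiple does not change the $a_i$. So, taking each term of $D$ large enough, we may assume that $\dim R_1\sim\mm^{\bf d}\VV(b_1,\ldots,b_e)$, and likewise that $\dim R_0\sim\mm^{\bf d}\VV(b_0,\ldots,b_e)$. Both $R_1$ and $X^{\mm b_0}R_1$ lie in $R_0$. Hence the pairs $(G,G')\in R_1^2$ with
\begin{equation}\label{eq:aux}
G'=X^{\mm b_0}G
\end{equation}
form a space of dimension at least $2\dim R_1-\dim R_0\gg\dim R_1$.

\smallskip
\emph{Step 2: a solution of small height.} Among the coordinates of $W_j$ choose a transcendence basis $z_j$, and choose a basis of $K_j^0(W_j)$ over $K_j^0(z_j)$. In this basis, multiplication by each coordinate of $W_j$, or by its inverse, is given by a matrix over $K_j^0(z_j)$. Let $Q_j\in K_j^0[z_j]$ be a common denominator of these matrices. The finitely many coefficients involved have height $o(S_j)$. Termwise, the tensor product of these bases is a basis of $\Qb(W)$ over $\Qb(z)$, where $z=(z_1,\ldots,z_s)$.

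There is a fixed integer $\tau$ such that $|a^{(j)}|\le\tau m_j$ for all the monomials $X^a$ spanning $R_0$. Put $Q:=\prod Q_j^{\tau m_j}$. The matrix of $QX^a$ is a tensor product, whose $j$th factor is a product of $\tau m_j$ polynomial matrices taken from a finite list. So its entries have degree $O(m_j)$ in $z_j$, and the vector of all their coefficients, for all $a$ together, has height $\sum_jm_j\,o(S_j)=o(D)$.

Write $G$ and $G'$ in a basis of $R_1$ chosen among the spanning monomials. Multiplying Eq.~\eqref{eq:aux} by $Q$ and comparing matrices turns it into linear equations of height $o(D)$ for their coefficients. Also, $\log\dim R_1=O(\log D)$. By Lemma \ref{lem:siegel} there is a solution with $G\ne0$ whose vector of coefficients has height $o(D)$.

\smallskip
\emph{Step 3: the order of vanishing at $p$.} Each $X_l^{\pm1}$ in the $j$th block is a simple root of an irreducible polynomial over $K_j^0[z_j]$. By the definition of $W_j$, no nonzero regular function on $W_j$ defined over $K_j^0$ vanishes at $p^{(j)}$. So the root remains simple at $p$, and $Z:=z-z(p)$ is a system of local parameters of $W$ at $p$. Expand $G=\sum G_\kappa Z^\kappa$, and choose $\kappa$ with $G_\kappa\ne0$ for which
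$$
\sigma:=\sum_j|\kappa_j|/m_j
$$
is least. We claim that $\sigma=o(1)$.

Let $\Phi(z)$ be the determinant of the matrix of $QG$. It is the norm of a nonzero function, so $\Phi\ne0$. The matrix has fixed size. Hence $h(\Phi)=o(D)$, and $\Phi$ has degree at most $\delta_j:=\tau'm_j$ in $z_j$ for a fixed integer $\tau'$. By the Cayley--Hamilton theorem, $\Phi$ is the product of $G$ and a regular function on $W$. So its Taylor coefficients at $z(p)$ vanish for all $\mu$ with $\sum|\mu_j|/\delta_j<\sigma/\tau'$. If $\sigma\gg1$, Theorem \ref{thm:product} shows that some $z_j(p)$ is a zero of a nonzero polynomial of fixed degree and of height $o(D)/m_j=o(S_j)$. After scaling, this polynomial has coefficients in $K_j$. But the coordinates of $z_j(p)$ are algebraically independent over $K_j$. This proves the claim.

\smallskip
\emph{Step 4: comparing heights.} By the minimality of $\sigma$, Eq.~\eqref{eq:aux} gives $G'_\kappa=p^{\mm b_0}G_\kappa$. We bound both coefficients at each place.

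Since the roots in Step 3 are simple, Lemma \ref{lem:eis} applies to each series $(X_l/p_l)^{\pm1}-1$ of the $j$th block, with a fixed set $\mathcal E$ and with numbers $\gamma_{\mu,i}$ of height $O(S_j)$. So there are $A_{j,v}\ge1$ with $\sum_v\log A_{j,v}=O(S_j)$ such that the coefficient of $Z^\mu$ in $(X_l/p_l)^{\pm1}$ has absolute value at most $A_{j,v}^{|\mu|}$. For a monomial $X^a$ spanning $R_1$, the function $X^a/p^a$ is a product of $O(m_1)$ such series. Its coefficient of $Z^\kappa$ is therefore a sum of at most $2^{O(m_1)+|\kappa|}$ numbers, each of absolute value at most $\prod_jA_{j,v}^{|\kappa_j|}$. Furthermore,
$$
|p^a|_v\le\prod_{i=1}^e\max\{1,|p^{\mm b_i}|_v\}.
$$
Summing over the places, and using Step 2 for the coefficients of $G$ and $G'$, we obtain
$$
h(p^{\mm b_0})=h(G_\kappa,G'_\kappa)\le\sum_{i=1}^eh(p^{\mm b_i})+O\Bigl(\sum_j|\kappa_j|S_j\Bigr)+o(D).
$$
Here $\sum_j|\kappa_j|S_j=\sigma D=o(D)$. Dividing by $D$ and taking limits proves the lemma.
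\end{proof}

\begin{lemma}\label{lem:kernel}
Let $p$ be layered.
\begin{itemize}
\item[(i)] If $\lambda\in\Lambda^{d-1}$ and $a,b\in\R^N$, then $\DD(a,\lambda)\|b\|=\DD(b,\lambda)\|a\|$.
\item[(ii)] We have $\dim\Lambda=\rk\Lambda<d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that $\DD(b,\lambda)<\DD(a,\lambda)$. As the real number $m$ grows,
$$
\VV(a,m\lambda)=m^{d-1}\DD(a,\lambda),\qquad
\VV(b,a,m\lambda)=m^{d-1}\bigl(\DD(a,\lambda)+\DD(b,\lambda)\bigr)+O(m^{d-2}).
$$
So Lemma \ref{lem:key} applies for large $m$ and gives $\|b\|\le\|a\|$. Rescaling $a$, we deduce that $\DD(a,\lambda)\|b\|\le\DD(b,\lambda)\|a\|$ for all $a$ and $b$. Now exchange $a$ and $b$.

(ii) If $\rk\Lambda=d$, then Lemma \ref{lem:degree}(iii) gives $a\in\Lambda$ and $\lambda\in\Lambda^{d-1}$ with $\DD(a,\lambda)>0$. By (i) the seminorm vanishes identically, which is false. So $\rk\Lambda<d$.

We prove that $\dim\Lambda\le\rk\Lambda$ by induction on $N$. Let $\Xi$ be given by Lemma \ref{lem:ax}. It suffices to show that $\dim(\Lambda\cap\Xi)\le\rk\Xi$, and we may assume that $\Xi\ne0$. Since $\rk\Xi<d$, we have $\Xi\ne\R^N$. Choose a basis of $\Xi$ consisting of integer vectors with one nonzero block each. The corresponding monomials in $p$ form a layered point with fewer than $N$ coordinates. Its seminorm is the restriction of $\|\cdot\|$ to $\Xi$, and its variety is the closure of the image of $W$, which has dimension $\rk\Xi$. The induction hypothesis gives $\dim(\Lambda\cap\Xi)<\rk\Xi$.
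\end{proof}

\subsection{Counting multiplicative relations}
Let $\eta\in{}^*\R$ with $\eta\ge1$, and let $K$ be the field of elements of height $O(\eta)$.

\begin{lemma}\label{lem:count}
Let $p\in({}^*\Qb^\times)^N$ be free over $K$, with $N\ge1$. Let $L\subset{}^*\Q^N$ be a ${}^*\Q$-subspace such that $h(p^a)=O(\eta|a|)$ for all $a\in L$. Then $\dim L<\trdeg_KK(p)$.
\end{lemma}

\begin{proof}
As $S$ runs over the positive elements of ${}^*\R$, the subspaces $\{a\in\Q^N:h(p^a)=O(S)\}$ form a finite flag. Choose a basis of $\Q^N$ which consists of integer vectors and is adapted to this flag. Replace $p$ by the corresponding monomials and transform $L$ accordingly. This affects neither the hypothesis nor the conclusion. Now $p$ is layered, and $\eta=o(S_1)$. The field $K_j$ contains $E_j:=K(p^{(1)},\ldots,p^{(j-1)})$. Thus
\begin{equation}\label{eq:trdeg}
d_j\le\trdeg_{E_j}E_j(p^{(j)}),\qquad\text{and hence}\qquad d\le\trdeg_KK(p).
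\end{equation}

Let $L_\infty\subset\R^N$ be the set of limits of the bounded vectors in ${\bf S}L$. The reduced echelon basis of ${\bf S}L$ attached to a largest Pl\"ucker coordinate has bounded entries. So $L_\infty$ is a subspace of dimension $\dim L$, and its Pl\"ucker coordinates are the limits of those of ${\bf S}L$ divided by the largest one. If $a\in L$ and ${\bf S}a$ is bounded, then $h(p^a)=O(\eta/S_1)=o(1)$. Hence $L_\infty\subset\Lambda$, and Lemma \ref{lem:kernel}(ii) gives
\begin{equation}\label{eq:chain}
\dim L\le\dim\Lambda<d\le\trdeg_KK(p).
\end{equation}
This proves the lemma.
\end{proof}

\subsection{The case of the largest possible number of relations}

\begin{lemma}\label{lem:rigid}
Let $p,p'\in({}^*\Qb^\times)^N$ be free over $K$, and suppose that there is a $K$-isomorphism $K(p)\to K(p')$ sending $p$ to $p'$. Suppose also that $h(p^a)=h(p'^{\,a})=0$ for all $a$ in a subspace $L\subset{}^*\Q^N$ of dimension $\trdeg_KK(p)-1$. Then
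$$
\frac{h(p^a)}{h(p^b)}\sim\frac{h(p'^{\,a})}{h(p'^{\,b})}\qquad\text{for all fixed nonzero }a,b\in\Z^N.
$$
\end{lemma}

\begin{proof}
Any two flags have a common adapted basis. So we may assume that each of $p$ and $p'$ becomes layered after a permutation of its coordinates.

We first study $p$. By Eq.~\eqref{eq:chain}, we have $\Lambda=L_\infty$ and $\dim\Lambda=d-1$, and all the inequalities \eqref{eq:trdeg} are equalities. Let $\lambda$ be a basis of $\Lambda$. Since $\rk\Lambda=d-1$, Lemma \ref{lem:degree}(iii) shows that $\DD(e_l,\lambda)>0$ for some $l$. By Lemma \ref{lem:kernel}(i), there is a real number $c>0$ with
\begin{equation}\label{eq:norm}
\|b\|=c\,\DD(b,\lambda)\qquad\text{for all }b\in\R^N.
\end{equation}
In particular, $\DD(e_l,\lambda)>0$ for every $l$.

Next we show that $L$ determines the scales up to a common factor. For a set $J$ of indices, put $h_J:=\prod_{l\in J}h(p_l)$. Call $I$ a \emph{base} if the $p_l$ with $l\in I$ form a transcendence basis of $K(p)$ over $K$. A base has at most $d_1+\cdots+d_j$ elements in the first $j$ blocks, so $h_I\gg{\bf S}^{\bf d}$. Let $\pi_J$, for $\#J=d-1$, be the Pl\"ucker coordinates of $L$, and put
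$$
\Pi:=\max_J|\pi_J|h_J,\qquad \mu_l:=\max\{|\pi_J|:J\cup\{l\}\text{ is a base}\}.
$$
If $J\cup\{l\}$ is a base, then
\begin{equation}\label{eq:pluecker}
|\pi_J|\le\frac{\Pi\,h(p_l)}{h_{J\cup\{l\}}}\ll\frac{\Pi\,h(p_l)}{{\bf S}^{\bf d}}.
\end{equation}
Now apply Lemma \ref{lem:degree}(ii) to $(e_l,\lambda)$. It gives a set $I=J\cup\{l\}$ with two properties. First, the $J$th Pl\"ucker coordinate of $\Lambda=L_\infty$ is nonzero, which means that $|\pi_J|h_J\asymp\Pi$. Second, $I$ has exactly $d_j$ elements in the $j$th block, and the corresponding coordinates of $p$ are algebraically independent over $K_j$. So $I$ is a base and $h_I\asymp{\bf S}^{\bf d}$. For this $J$, both estimates in Eq.~\eqref{eq:pluecker} are sharp up to bounded factors. Hence
$$
h(p_l)\asymp\mu_l\,{\bf S}^{\bf d}/\Pi\qquad(1\le l\le N).
$$

The same argument applies to $p'$, with the same bases and the same $\mu_l$. So there is a positive $\rho\in{}^*\Q$ with $h(p'_l)\asymp\rho\,h(p_l)$ for all $l$. Thus $p'$ has the same blocks as $p$, and we may take $\rho{\bf S}$ as its scales. Since $\rho{\bf S}L={\bf S}L$, the kernel of its seminorm $\|\cdot\|'$ is again $\Lambda$.

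By the equality in Eq.~\eqref{eq:trdeg}, $W_j$ is the smallest subvariety containing $p^{(j)}$ and defined over the algebraic closure of $E_j$. The given isomorphism extends to algebraic closures, so it carries $W_j$ to the corresponding variety of $p'$. Hence $p$ and $p'$ have the same function $\DD$. Now Eq.~\eqref{eq:norm} for both points gives $\|\cdot\|'=c'\|\cdot\|$ with a real number $c'>0$.

Finally, let $a\ne0$ be fixed, and let $a^{(j)}$ be its last nonzero block. Then $h(p^a)\sim\|a^{(j)}\|S_j$ and $h(p'^{\,a})\sim c'\|a^{(j)}\|\rho S_j$. So $h(p'^{\,a})/h(p^a)\sim c'\rho$, independently of $a$.
\end{proof}

\subsection{Checking that specialization is injective}
Suppose that Theorem \ref{thm:height} is false for some $k$ and $\varepsilon$. Then there is a sequence of counterexamples $(H,F,t)$ with $1+H=o(h(t))$. Take $\eta:=1+H$. Then $t\notin K$, and $K$ contains the coefficients of all the sums that define $F$.

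We list the steps in the construction of $F$. Start with $T$. For $i=1,\ldots,k$, list the elements of $\Gamma_{i-1}$ that occur in $f_i$, followed by $f_i$. End with the elements of $\Gamma_k$ that occur in the numerator and denominator of $F$. We obtain a list $g_1=T,g_2,\ldots,g_m\in\Gamma_k$ of fixed length. Each $g_i$ with $i\ge2$ is either a $K$-linear combination of its predecessors, or a monomial in them with exponents in ${}^*\Z$.

Let $\mathcal I$ be the set of $i\ge2$ such that $g_i$ is transcendental over $K(g_1,\ldots,g_{i-1})$. For such $i$, the function $g_i$ is a monomial in its predecessors. Let $\mathcal B$ be the set of $i$ such that no fixed positive power of $g_i$ lies in the group generated by $K^\times$ and $g_1,\ldots,g_{i-1}$. Then $\mathcal B\supset\mathcal I\cup\{1\}$. Put $g:=(g_b)_{b\in\mathcal B}$. No fixed nontrivial monomial in $g$ lies in $K$, and
\begin{equation}\label{eq:td}
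\trdeg_KK(g_b:b\in\mathcal B,\ b\le i)=1+\#\{i'\in\mathcal I:i'\le i\}.
\end{equation}
By condition (b), there is a fixed integer $q\ge1$ such that every $g_i^q$ is a root of unity times a fixed monomial in the $g_b$ with $b\in\mathcal B$ and $b\le i$. Here and below, roots of unity are meant termwise. So for each $i\in\mathcal I$ there is $w_i\in{}^*\Z^{\mathcal B}$ such that $g^{w_i}$ is a root of unity, and the last nonzero coordinate of $w_i$ is in position $i$ and equals $q$.

\begin{lemma}\label{lem:inject}
For every $t\in{}^*\Qb\setminus K$, the $g_i$ are regular at $t$, and evaluation at $t$ is injective on $K[g_1,\ldots,g_m]$.
\end{lemma}

\begin{proof}
We use induction on the length of the list. The case $m=1$ holds because $K$ is algebraically closed. Assume the statement for $m-1$. Then $g_1,\ldots,g_{m-1}$ are regular and nonzero at $t$, so $g_m$ is regular at $t$. Suppose that evaluation is not injective. A proper quotient of a finitely generated domain over $K$ has smaller dimension. So $m\in\mathcal I$, and the point $p:=g(t)$ has nonzero coordinates and satisfies $\trdeg_KK(p)=\#\mathcal I$.

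The $w_i$ are $\#\mathcal I$ independent vectors with $h(p^{w_i})=0$. By Lemma \ref{lem:count}, $p$ is not free over $K$. So there is $a\in{}^*\Z^{\mathcal B}$ such that $p^a\in K$ and $g^a$ is not a root of unity. Choose such an $a$ whose last nonzero coordinate $a_i$ occurs in the earliest possible position $i$. If $i\in\mathcal I$, then $qa-a_iw_i$ contradicts this choice. So $i\notin\mathcal I$, and in particular $i<m$.

By the induction hypothesis, the point $(p_b)_{b\le i}$ is free over $K$, and its transcendence degree is given by Eq.~\eqref{eq:td}. This number is also the dimension of the space $L$ spanned by $a$ and the $w_{i'}$ with $i'<i$. If $y=\mu a+\sum\mu_{i'}w_{i'}\in L$, then its $i$th coordinate shows that $|y|\ge|\mu|$. Hence $h(p^y)=|\mu|h(p^a)=O(\eta|y|)$. This contradicts Lemma \ref{lem:count}.
\end{proof}

\subsection{End of the proof}
The function $F$ is a quotient of two nonzero elements of $K[g_1,\ldots,g_m]$. By Lemma \ref{lem:inject}, $t$ is neither a zero nor a pole of $F$. Applying Eq.~\eqref{eq:machine} termwise, choose $t'\in{}^*\Qb$ with $h(t')\ge h(t)$ and $h(F(t'))\sim\deg F\cdot h(t')$.

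Put $\widetilde g:=g$ if a fixed positive power of $F$ lies in the group generated by $K^\times$ and the coordinates of $g$. Otherwise put $\widetilde g:=(g,F)$. In both cases $F^n=\gamma\,\widetilde g^{\,a}$ with $\gamma\in K^\times$, a fixed $n\ge1$ and a fixed integer vector $a$. As $F$ is nonconstant, $a\ne0$. The field $K(\widetilde g)$ has transcendence degree $1+\#\mathcal I$ over $K$. By Lemma \ref{lem:inject}, the points $p:=\widetilde g(t)$ and $p':=\widetilde g(t')$ satisfy the hypotheses of Lemma \ref{lem:rigid}, with $L$ spanned by the $w_i$.

Since $p^a\notin K$, we have $h(\gamma)=o(h(p^a))$. So $nh(F(t))\sim h(p^a)$, and the same holds for $t'$ and $p'$. Lemma \ref{lem:rigid} with $b=e_1$ now gives
$$
\frac{h(F(t))}{h(t)}\sim\frac{h(F(t'))}{h(t')}\sim\deg F.
$$
So almost all terms of $(H,F,t)$ satisfy the conclusion of the theorem, a contradiction. \qed

\section{Proof of Theorem \ref{thm:lucas}}

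\subsection{The case of large height}
Take $f_i:=T^{n_i}-(-T)^{-n_i}$ for $1\le i\le k$, and $f_{k+1}:=T+T^{-1}$. These functions have leading coefficient $1$, so condition (b) holds. Substitute $r=T-T^{-1}$ in the left side of Eq.~\eqref{eq:main}. By Eq.~\eqref{eq:binet}, we obtain a function $F\in\mathcal F(k+1,\log c_0)$. Suppose that Eq.~\eqref{eq:main} holds at $r=t-t^{-1}$ but not identically. Then $F$ is nonconstant and $F(t)=0$. Theorem \ref{thm:height} gives
$$
h(r)\le2h(t)+\log2<2C_3(k+1,1)(1+\log c_0)+\log2.
$$
This proves (i).

\subsection{Relations over a fixed number field}

\begin{lemma}\label{lem:numberfield}
Let $\K$ be a fixed number field and $\Gamma\subset\K^\times$ a fixed finitely generated group. Let $p\in({}^*\K^\times)^N$ be free over $\K$. If $p^a\in{}^*\Gamma$ for $e$ linearly independent vectors $a\in{}^*\Z^N$, then $e\le\trdeg_\K\K(p)$.
\end{lemma}

\begin{proof}
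We may assume that $N\ge1$. Let $V$ be the smallest subvariety defined over $\K$ which contains $p$. Let $\Sigma$ be the set of points of $V(\K)$ which satisfy $e$ independent relations of the stated kind. It contains almost all terms of $p$. So it is not covered by finitely many sets $X^a=\gamma$ with $a\ne0$ and $\gamma\in\K^\times$. For every $m\ge1$, the same holds for $\Sigma^m\subset\Gm^{mN}$, as one sees by choosing the $m$ components one after another.

There are countably many such sets, so some sequence $\widetilde p$ in $\Sigma^m$ eventually leaves each of them. By Northcott's theorem, $\widetilde p$ is free over the field of elements of height $O(1)$. Its transcendence degree over that field is at most $m\dim V$. Moreover, $h(\widetilde p^{\,a})=0$ on a space of dimension at least $me-\operatorname{rank}\Gamma$. Lemma \ref{lem:count} gives $me-\operatorname{rank}\Gamma<m\dim V$. Since $m$ is arbitrary, $e\le\dim V$.
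\end{proof}

\subsection{The case of a fixed $r$}\label{sub:fixed}
We first prove (ii) with a constant depending also on $r$. Otherwise, there is a sequence of solutions for which the least admissible bound tends to infinity. The $c_j$ are fixed. After merging equal indices, we may assume that the $n_i$ are distinct. Each of them is fixed or tends to infinity. Dividing by $M_1$, we assume that $M_1=1$ and allow negative exponents. Put $\K:=\Q(\alpha)$.

Go through the numbers $\alpha^{n_i}$, then the $U_{n_i}$, then the $M_j$. Keep a number if none of its fixed positive powers lies in the group generated by $\K^\times$ and the earlier numbers. Call the three resulting tuples $u$, $v$ and $w$. The point $(u,v,w)$ is free over $\K$. Each $U_{n_i}$ has a fixed positive power which is an element of $\K^\times$ times a monomial in $u$ and $v$. Let $\Gamma$ be generated by $\alpha$ and these finitely many elements of $\K^\times$. Then every entry of $u$ lies in ${}^*\Gamma$. Also, every entry of $w$ has a power which is an element of ${}^*\Gamma$ times a monomial in $v$ with exponents in ${}^*\Z$.

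This gives one independent relation for each entry of $(u,w)$. By Eq.~\eqref{eq:binet}, the entries of $v$ lie in the algebraic closure $E$ of $\K(u)$. So Lemma \ref{lem:numberfield} shows that the entries of $w$ are algebraically independent over $E$. For a fixed $q\ge1$ we can write $M_j=\gamma_j(w^{1/q})^{b_j}$, with $\gamma_j\in E^\times$ and fixed integer vectors $b_j$. In Eq.~\eqref{eq:main}, the terms with a given $b_j$ must add up to zero. As no proper subsum vanishes, all $b_j$ equal $b_1=0$. Hence $w$ is empty.

Thus, for each $j$, there are fixed integers $q\ge1$ and $y_i$ and a fixed $\gamma\in\K^\times$ such that
\begin{equation}\label{eq:unit}
\prod_iU_{n_i}^{qx_{ij}-y_i}\in\gamma\,\alpha^{{}^*\Z}.
\end{equation}
Only primes from a fixed finite set occur in this rational number. If $n_i\to\infty$, a primitive prime factor of $U_{n_i}$ lies outside that set. Looking at the largest index with a nonzero exponent in Eq.~\eqref{eq:unit}, we see that $x_{ij}=y_i/q$ is fixed whenever $n_i\to\infty$. Let $M_j'$ be the product of the remaining factors $U_{n_i}^{x_{ij}}$, whose indices are fixed. Taking norms in Eq.~\eqref{eq:unit} shows that the positive rational number $M_j'$ is fixed. So it too can be written with fixed exponents. This contradicts the choice of the sequence.

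\subsection{Uniformity in $r$}
Choose an integer $r_0\ge c_0^{C_1}$. By Subsection \ref{sub:fixed}, one constant $C_2$ works for all $r\le r_0$. Let $r>r_0$. By (i), a solution of Eq.~\eqref{eq:main} without vanishing proper subsums is an identity, and its proper subsums do not vanish at $r_0$. So at $r_0$ we have $M_j=M_1\prod U_{n_i}^{y_i}$ with $|y_i|\le C_2$. After clearing denominators, this is again an equation of the form \eqref{eq:main}. By (i) it is an identity, so it holds at $r$. \qed

\section{Proof of Theorem \ref{thm:FC}}

\subsection{The case of large $r$}
By Theorem \ref{thm:lucas}(i), for large $r$ the equation $U_a^x+U_b^y=U_c^z$ is an identity. We have $U_1=1$ and $U_n=r^{n-1}+(n-2)r^{n-3}+\cdots$ for $n\ge2$. All three powers are monic, so those on the left have different degrees. Exchanging them if necessary, we have
$$
(a-1)x<(b-1)y=(c-1)z=:e.
$$
Here $y\ne z$, since otherwise $b=c$. So the leading term of $U_c^z-U_b^y$ is $(y-z)r^{e-2}$. Thus $y=z+1$, $c>b$ and $(a-1)x=e-2$. If $a=1$, then $e=2$ and the identity is $U_1^2+U_2^2=U_3$.

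Let $a\ge2$ and put $Y:=-T^{-2}$, so that $U_n=T^{n-1}(1-Y^n)/(1-Y)$. The identity becomes
$$
(1-Y^a)^x(1-Y)^{y-x}=\frac{(1-Y^b)^y-(1-Y)(1-Y^c)^z}{Y}=1-yY^{b-1}+O(Y^b).
$$
The coefficient of $Y$ on the left is $x-y\ne-y$. So $b\ge3$ and $x=y$. Then $a=b-1$, and $(a-1)x=e-2$ gives $x=y=2$. Hence $z=1$ and $c=2a+1$, which is the first family.

\subsection{The remaining values of $r$}
Fix $r$, and take a sequence of solutions with $C\to\infty$. It suffices to show that almost all of its terms belong to the three families. By Theorem \ref{thm:lucas}(ii), the quotient of any two of $A,B,C$ is a product of fixed powers of $U_a$, $U_b$ and $U_c$.

The numbers $A,B,C$ are not powers of one integer, since that would force $A=B$. So $a,b,c$ are not all equal. They are not all fixed either. Otherwise $A/C$ and $B/C$ would be fixed, and comparing two solutions would show that $U_a,U_b,U_c$ are powers of one integer.

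By Carmichael's theorem, an index tending to infinity has the same total exponent in any two representations of a number as a product of powers of terms of ${\bf U}$. Such an index is absent from one of $A,B,C$, and dividing by that number shows that its exponents are fixed. Similarly, if one of $A,B,C$ has a fixed index, then dividing it by one with an unbounded index shows that it is a fixed number. As $C/2<B<C$, we conclude that $b,c\to\infty$ and that $y$, $z$ and $by-cz$ are fixed.

If $A=o(C)$, then $1=\lim B/C=\alpha^{by-cz}\Delta^{(z-y)/2}$. Since $\alpha$ is a unit and $\Delta$ is not, this gives $y=z$ and $b=c$, which is absurd. So $a\to\infty$, and $x$ and $ax-cz$ are fixed as well. Now put $Y:=\alpha^{-2cz}$. Dividing $A+B-C=0$ by $\alpha^{cz}$ gives
$$
\gamma_1(1-\delta_1Y^{1/x})^x+\gamma_2(1-\delta_2Y^{1/y})^y-\gamma_3(1-\delta_3Y^{1/z})^z=0,
$$
with fixed nonzero real numbers $\gamma_i$ and $\delta_i$. As $Y$ takes infinitely many values, this is an identity in $Y$. Put $e:=\max\{x,y,z\}$. The power $Y^{1/e}$ must cancel, so at least two of the exponents equal $e$.

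Suppose that $x=y=z$. Then $a<b<c$ and the $\delta_i$ are distinct. If $e\ge2$, the coefficients of $1$, $Y^{1/e}$ and $Y^{2/e}$ give a nonsingular Vandermonde system for the $\gamma_i$, which is impossible. So $U_a+U_b=U_c\ge rU_b+U_{b-1}$. This forces $r=1$, $a=b-1$ and $c=b+1$, which is the second family.

Otherwise, exactly two of the terms have exponent $e$, say $U_m^e$ and $U_n^e$ with $m>n$. The cancellation of $Y^{1/e}$ gives $\alpha^{m(e-2)}=\alpha^{n(e-2)}$, so $e=2$. The third term is then $U_l=U_m^2\pm U_n^2$, and the same cancellation shows that the sign is $-(-1)^{m-n}$. By Eq.~\eqref{eq:catalan}, $U_l=U_{m+n}U_{m-n}$. Carmichael's theorem gives $l=m+n$ and $U_{m-n}=1$. So either $m-n=1$, or $r=1$ and $m-n=2$. These are the first and the third families. \qed

\end{document}
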